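\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry,enumitem,tikz-cd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{construction}[defi]{Construction}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{propdefi}[defi]{Proposition-Definition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\newcommand\dif{\mathrm{d}}
\newcommand\Mat{\mathrm{Mat}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\PGL{\mathrm{PGL}}
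\newcommand\St{\mathrm{St}}
\newcommand\Id{\mathrm{Id}}
\newcommand\sm{\mathrm{sm}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\dA{\mathbb{A}}
\newcommand\dF{\mathbb{F}}
\newcommand\dZ{\mathbb{Z}}
\newcommand\calO{\mathcal{O}}
\newcommand\heading[1]{\par\medskip\noindent\textbf{\scshape #1:}\ }

\title{Two-forms on strongly $F$-regular varieties and the failure of Flenner-type extension in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a strongly $F$-regular variety $X$ over an algebraically closed field of characteristic $p>0$. By a theorem of Kawakami--Sato, a one-form on the smooth locus of $X$ has at worst logarithmic poles along every divisor over $X$. In this paper, for every prime $p$ and every $i\ge2$, we show that the same statement is false for $i$-forms. This determines all the degrees in which logarithmic extension holds. Moreover, our varieties are factorial and terminal, and their singular loci have arbitrarily large codimension. Hence Flenner's extension theorem has no analogue for strongly $F$-regular varieties beyond degree one, even if logarithmic poles are allowed. The examples are quotients of varieties of $p\times p$ matrices, and the two-form is obtained by reduction along the moment map $x\mapsto x^p$.
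\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and overview}

Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. A basic problem in the study of a normal variety $X$ is to compare differential forms on its smooth locus $X_\sm$ with differential forms on its birational models. We first recall the property in question.

\begin{defi}
A normal variety $X$ satisfies \emph{logarithmic extension for $i$-forms} if, for every proper birational morphism $f:Y\to X$ with $Y$ normal and with reduced exceptional divisor $E$, the inclusion
\[ f_*\Omega_Y^{[i]}(\log E)\subseteq\Omega_X^{[i]} \]
is an equality. Here the brackets denote reflexive differential forms.
\end{defi}

Over the complex numbers, two independent hypotheses each guarantee that $i$-forms extend, even without poles.
\begin{itemize}
\item \emph{The singularities are mild.} Greb--Kebekus--Kov\'acs--Peternell \cite{GKKP} proved this for klt singularities, and Kebekus--Schnell \cite{KeS} for rational singularities.
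\item \emph{The singular locus is small.} Flenner \cite{Fle} proved this whenever the singular locus has codimension at least $i+2$.
\end{itemize}

In characteristic $p$, logarithmic poles already occur on toric surfaces, and worse poles occur on some klt surfaces (cf.\ \cite[Section 10]{Gra}). This led Graf to ask, in the introduction of \cite{Gra}, whether there is a logarithmic extension theorem for strongly $F$-regular singularities in all dimensions and characteristics.

We recall what is known. For one-forms, both complex theorems have analogues. Kawakami--Sato \cite[Theorem A]{KS} proved logarithmic extension for one-forms on every strongly $F$-regular variety. Kawakami \cite[Theorem D]{Kaw} proved it for normal varieties satisfying $(S_4)$ whose singular locus has codimension at least four. For $i$-forms with $i\ge2$, it holds on locally $F$-liftable varieties (\cite[Theorem B]{Kaw}) and, by Kawakami--Witaszek, on $(i-1)$-$F$-rational varieties (\cite[Theorem D]{KW}). In the other direction, a recent preprint \cite[Theorem 7.2]{DF} gives a strongly $F$-regular variety of dimension $2p$ on which logarithmic extension fails for $p$-forms.

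However, the degree of that counterexample grows with $p$, and many statements about differential forms in characteristic $p$ do hold in degrees less than $p$. Two parts of Graf's question therefore remain.
\begin{enumerate}
\item Does logarithmic extension hold for $i$-forms on strongly $F$-regular varieties when $2\le i<p$, or at least when $p$ is large in terms of $i$?
\item Does it hold when, in addition, the singular locus has large codimension?
\end{enumerate}

In this paper, we answer both questions in the negative. In our examples the prime $p$ enters as the size of certain matrices, while the degree of the form stays equal to two.

\subsection{Main results}

We begin with the calculation that produces the pole.

\heading{An example: three cyclic matrices}
On the space $\fsl_p$ of traceless $p\times p$ matrices, consider the two-form $\theta$ whose value at $x$ on tangent vectors $U,U'$ is
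\begin{equation}\label{eq:theta}
\theta_x(U,U')=\sum_{r=1}^{p-1}r\,\tr\bigl(x^{r-1}Ux^{p-1-r}U'\bigr).
\end{equation}
For a traceless matrix $x$ of functions on a variety, write $\theta(x)$ for the pull-back of $\theta$.

Let $Z'=\Spec k[u,t,s]$ and put $\varepsilon=s^{p^2}$. The automorphism $\tau:u\mapsto u+\varepsilon$ has order $p$, and the quotient is
\[ Z=\Spec k[a,t,s],\qquad a=\prod_{j\in\dF_p}(u+j\varepsilon)=u^p-\varepsilon^{p-1}u. \]
Index the standard basis $e_j$ of $k^p$ by $j\in\dF_p$, and define matrices $C,D$ over $Z'$ by
\[ Ce_0=te_1,\qquad Ce_j=e_{j+1}\quad(j\ne0),\qquad De_j=(u+j\varepsilon)e_j. \]
Put
\begin{equation}\label{eq:triple}
x_1=C(D+\Id),\qquad x_2=-CD,\qquad x_3=(s^{p(p-1)}-1)\,C.
\end{equation}

\begin{prop}[Part of Proposition \ref{prop:local}]
The matrices \eqref{eq:triple} satisfy $x_1^p+x_2^p+x_3^p=0$, and $\tau$ acts on them by simultaneous conjugation. Moreover,
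\[ \theta(x_1)+\theta(x_2)+\theta(x_3)=\varepsilon^{p-2}\,\dif t\wedge\dif u=\frac{\dif a\wedge\dif t}{s^{p^2}}. \]
\end{prop}

Thus conjugation-invariant functions of the triple are regular on $Z$, whereas this two-form has a non-logarithmic pole on $Z$ along $s=0$.

\heading{Failure of logarithmic extension}
We will place this example in a commutative diagram
\begin{equation}\label{eq:diagram}
\begin{tikzcd}[column sep=large]
Z'\arrow[r,"g'"]\arrow[d] & V\arrow[d,"\pi"]\\
Z\arrow[r,"g"] & X=\Spec k[V]^{\PGL_p}
\end{tikzcd}
\end{equation}
in which $X$ has very mild singularities and the two-form is pulled back from $X_\sm$. This gives our main result.

\begin{theo}[Theorem \ref{theo:main}]\label{intro:main}
For every prime $p$ and all integers $i\ge2$ and $n\ge1$, there exists an affine variety $X$ over $k$ satisfying the following:
\begin{enumerate}[label=(\arabic*)]
\item $X$ is strongly $F$-regular and Gorenstein, and $k[X]$ is factorial.
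\item The singular locus of $X$ has codimension at least $n$.
\item $X$ is terminal, and every prime divisor over $X$ with centre in the singular locus has discrepancy at least $n$.
\item $X$ does not satisfy logarithmic extension for $i$-forms.
\end{enumerate}
\end{theo}

\begin{cor}[Corollary \ref{cor:classification}]
Fix $p$ and an integer $i\ge0$. Logarithmic extension for $i$-forms holds on all strongly $F$-regular varieties over $k$ if and only if $i\le1$. The answer is the same if we impose any lower bound on the codimension of the singular locus.
\end{cor}

\begin{rmk}[Links with previous results]\mbox{}
\begin{enumerate}[label=(\arabic*)]
\item For $i\ge p$, a strongly $F$-regular variety with property (4) is obtained from \cite[Theorem 7.2]{DF} by taking a product with an affine space. Theorem \ref{intro:main} adds all the degrees $2\le i<p$, and it adds properties (2) and (3), with $n$ arbitrary, in every degree $i\ge 2$.
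\item The theorem shows that \cite[Theorem A]{KS} and \cite[Theorem D]{Kaw} are optimal in the degree, in every characteristic. It also shows that $(i-1)$-$F$-rationality cannot be weakened to $F$-rationality in \cite[Theorem D]{KW}.
\item On a hypersurface whose singular locus has codimension at least $i+2$, the sheaf of K\"ahler $i$-forms is reflexive (cf.\ \cite[Proposition 2.3]{MW}). So no hypersurface satisfies (2) and (4) with $n\ge i+2$.
\end{enumerate}
\end{rmk}

\begin{rmk}
The dimension of our examples grows with $p$. We make no claim about varieties of a fixed dimension in large characteristic.
\end{rmk}

\heading{The construction}
The form $\theta$ has moment map $x\mapsto x^p$ (Lemma \ref{lem:theta}). Hence $\sum_m\theta(x_m)$ is horizontal for conjugation on the locus where $\sum_mx_m^p=0$. To control the singularities, we impose stronger equations which are themselves invariant: the characteristic polynomial of $x_m$ is $T^p-\nu_m$, and $\sum_m\nu_m=0$. We then perturb these equations by invariants of $\ell$ auxiliary pairs of matrices. The perturbation pushes the singular locus into codimension at least $\ell$, and horizontality is restored by adding an exact form (Proposition-Definition \ref{prop:omega}).

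Since $\PGL_p$ is not linearly reductive, strong $F$-regularity of the quotient needs an argument. We use Hashimoto's method of tensoring with Steinberg modules (\cite{Has1}, \cite{Has2}), together with the splitting of the space of matrices found by Mehta--van der Kallen \cite{MvdK}. Finally, N\'eron's smoothening process turns the pole on $Z$ into a pole along a divisor over $X$. No resolution of singularities is used.

\section*{Notations and conventions}

\heading{Varieties}
Varieties are integral, and all differential forms are relative to $k$.
\begin{itemize}
\item \fbox{$q$, $R^q$}: we write $q=p^e$, and $R^q$ is the subring of $q$-th powers of $R$. A domain $R$ of finite type over $k$ is \emph{strongly $F$-regular} if, for each nonzero $h\in R$, there are $e\ge 1$ and an $R^q$-linear map $\sigma:R\to R^q$ with $\sigma(h)=1$. Such rings are normal and Cohen--Macaulay.
\item \fbox{$\calO_E$, $a(E,X)$}: a \emph{prime divisor over $X$} is a prime divisor $E$ on a normal variety which is proper and birational over $X$. Its local ring is $\calO_E$, and its discrepancy is $a(E,X)$.
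\end{itemize}

\heading{Matrices}
We put $G=\SL_p$. It acts on the space $\Mat_p$ of $p\times p$ matrices by conjugation. For actions by conjugation, $G$, $\GL_p$ and $\PGL_p$ have the same invariants.
\begin{itemize}
\item \fbox{$c_i(x)$}: the coefficients in $\det(T-x)=T^p+c_1(x)T^{p-1}+\dots+c_p(x)$. They form a regular sequence in $k[\Mat_p]$.
\item \fbox{Covariant}: a $G$-equivariant morphism to $\Mat_p$.
\item \fbox{$\iota_\xi$}: for $\xi\in\Mat_p$, contraction with the vector field of infinitesimal conjugation by $\xi$. Thus $\iota_\xi\,\dif P=[\xi,P]$ for every covariant $P$.
\end{itemize}

\section{Preliminaries on logarithmic forms}

Call a discrete valuation ring $O$ \emph{divisorial} if it is essentially of finite type over $k$. Let $K$ be its fraction field and $\varpi$ a uniformizer. We put
\[ \Omega^1_O(\log)=\Omega^1_O+O\dlog\varpi\subset\Omega^1_K,\qquad \Omega^i_O(\log)=\bigwedge\nolimits^i_O\Omega^1_O(\log)\subset\Omega^i_K. \]
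An injective local homomorphism of divisorial rings preserves these modules.

\begin{defi}
Let $X$ be a normal affine variety. A form $\omega\in H^0(X_\sm,\Omega^i)$ is \emph{logarithmic} if $\omega\in\Omega^i_{\calO_E}(\log)$ for every prime divisor $E$ over $X$.
\end{defi}

If $X$ satisfies logarithmic extension for $i$-forms, then every such $\omega$ is logarithmic. We show that this property can be tested along morphisms that are not birational.

\begin{lemma}\label{lem:dominant}
Let $\omega$ be logarithmic, $O$ be divisorial, and $g:\Spec O\to X$ be a dominant $k$-morphism. Then $g^*\omega\in\Omega^i_O(\log)$.
\end{lemma}

\begin{proof}
Put $O_0=O\cap k(X)$ and $d=\dim X$. If $O_0=k(X)$, then $g^*\omega\in\Omega^i_O$. Otherwise $O_0$ is a discrete valuation ring containing $k[X]$. The residue extension of $O/O_0$ has transcendence degree at most that of $K/k(X)$. Since $O$ is divisorial, the residue field of $O_0$ therefore has transcendence degree at least $d-1$ over $k$.

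Choose $d-1$ elements of $O_0$ with algebraically independent residues. Let $Y$ be the normalization of the closure of their graph in $X\times(\mathbb P^1)^{d-1}$. The centre of $O_0$ on $Y$ is a prime divisor $E$, so $O_0=\calO_E$. Thus $\omega\in\Omega^i_{O_0}(\log)$, and the claim follows.
\end{proof}

We use N\'eron's smoothening process in the following form (\cite[Section 3.1, Theorem 3]{BLR}). Let $\mathcal X$ be a scheme of finite type over a discrete valuation ring $O$, with smooth generic fibre. Then there is a proper morphism $\mathcal X'\to\mathcal X$, which is an isomorphism on generic fibres, such that every section of $\mathcal X$ lifts to the $O$-smooth locus of $\mathcal X'$.

\begin{prop}\label{prop:pullback}
Let $\omega$ be logarithmic, $O$ be divisorial, and $g:\Spec O\to X$ be a $k$-morphism sending the generic point into $X_\sm$. Then $g^*\omega\in\Omega^i_O(\log)$.
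\end{prop}

\begin{proof}
Choose $h\in k[X]$ such that $X_h=\{h\ne0\}$ is smooth and $g^*h\ne0$. Put
\[ \mathcal X=\Spec\,(k[X]\otimes_kO)[T]/\bigl((h\otimes1)T-1\otimes g^*h\bigr). \]
Its generic fibre is the smooth integral scheme $X_h\times_k\Spec K$. The map $g$, together with $T=1$, defines a section of $\mathcal X$.

By smoothening, we obtain a smooth $O$-scheme $\mathcal Y$ over $\mathcal X$, with the same generic fibre, to which the section lifts. After removing the other components, we may assume that the special fibre $F=\{\varpi=0\}$ of $\mathcal Y$ is irreducible. The local ring of $\mathcal Y$ at the generic point of $F$ is divisorial, and its spectrum maps dominantly to $X$. By Lemma \ref{lem:dominant}, the pull-back of $\omega$ to $\mathcal Y$ has at worst a logarithmic pole at this point. It is regular on $\mathcal Y\setminus F$. Since $\mathcal Y$ is normal, it is a section of the locally free sheaf $\Omega^i_{\mathcal Y/k}(\log F)$. Pulling back along the section proves the claim.
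\end{proof}

\section{Preliminaries on Frobenius splittings}

\subsection{Splittings and singularities}

We use two standard consequences of a splitting along a function. The second is the argument of Hara--Watanabe \cite{HW}.

\begin{lemma}\label{lem:criterion}
Let $X=\Spec R$ be a normal variety, $h\in R$, and $\sigma:R\to R^q$ be an $R^q$-linear map with $\sigma(h)=1$.
\begin{enumerate}[label=(\arabic*)]
\item If $R[1/h]$ is regular, then $R$ is strongly $F$-regular.
\item If $K_X\sim0$, then $a(E,X)+1\ge\ord_E(h)/(q-1)$ for every prime divisor $E$ over $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is \cite[Theorem 3.3]{HH}.

For (2), recall that on a smooth variety the $\calO^q$-linear maps $\calO\to\calO^q$ are naturally the sections of the $(1-q)$-th power of the canonical bundle (cf.\ \cite[Section 1.3]{BK}). The section attached to $\sigma$ is regular on $X_\sm$. So the rational section attached to $\psi=\sigma(h\,\cdot\,)$ has order at least $\ord_E(h)-(q-1)a(E,X)$ along $E$. If its order were at least $q$, then $\psi$ would send $\calO_E$ into its maximal ideal. This is impossible because $\psi(1)=1$.
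\end{proof}

\subsection{Steinberg covariants}

Let $U$ be a finite-dimensional representation of $G$, and write $S=k[U]=k[t_1,\dots,t_N]$. Then $S$ is free over $S^q$ on the monomials with all exponents less than $q$. Let
\[ \Phi_e:S\to S^q \]
be the coefficient of $(t_1\cdots t_N)^{q-1}$ in this basis. This is the iterated Cartier operator, written in terms of the volume form $\dif t_1\wedge\dots\wedge\dif t_N$ (cf.\ \cite[Section 1.3]{BK}). Since $G$ preserves the volume form, $\Phi_e$ is $G$-equivariant. We apply $\Phi_e$ to matrices entry by entry.

Two rules follow by looking at monomials. First, $\Phi_e$ for a direct sum of representations is the tensor product of the maps $\Phi_e$ for the summands. Second, for $e>r$ and $v,v'\in S$ with $\Phi_r(v)\in k$, we have
\begin{equation}\label{eq:iterate}
\Phi_e\bigl(v\,v'^{\,p^r}\bigr)=\Phi_r(v)\,\Phi_{e-r}(v')^{p^r}.
\end{equation}

Let $\St_e$ be the $e$-th Steinberg module of $G$. It is the simple module of highest weight $(q-1)\rho$, where $\rho$ is the half sum of the positive roots. We need the following facts from \cite[II.3.15--II.3.18]{Jan}:
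\begin{enumerate}[label=(\alph*)]
\item $\St_e$ is both the induced module and the Weyl module of this highest weight.
\item $\St_e$ is simple over the Frobenius kernel $G_e$.
\item $\St_e\cong\St_r\otimes\St_{e-r}^{[r]}$ for $e>r$, where $[r]$ denotes the Frobenius twist.
\end{enumerate}

\begin{defi}
A \emph{Steinberg covariant of level $e$} on $U$ is a $G$-equivariant polynomial map $U\to\End(\St_e)$. These form an algebra over $k[U]^G$.
\end{defi}

The next proposition and Proposition \ref{prop:along} follow the method of Hashimoto (\cite{Has1}, \cite[Section 4]{Has2}). We include proofs of the versions that we need.

\begin{prop}\label{prop:descent}
Let $F_1,\dots,F_m,h\in k[U]^G$, and put $F=F_1\cdots F_m$. Assume that $B=k[U]/(F_1,\dots,F_m)$ is reduced, and that there is a Steinberg covariant $\Theta$ of level $e$ with
\[ \Phi_e(F^{q-1}h\,\Theta)=\Id. \]
Then $R=B^G$ admits an $R^q$-linear map $\sigma:R\to R^q$ with $\sigma(h)=1$.
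\end{prop}

\begin{proof}
The map $v\mapsto\Phi_e(F^{q-1}v)$ sends multiples of $F_j$ to multiples of $F_j^q$. It therefore induces a $G$-equivariant $B^q$-linear map $\varphi:B\to B^q$. For $b\in R$, the matrix $\varphi(b\Theta)$ is a $G$-invariant element of $B^q\otimes\End(\St_e)$.

The group scheme $G_e$ acts trivially on $B^q$, and $\End(\St_e)^{G_e}=k\cdot\Id$ by (b). Hence $\varphi(b\Theta)=\sigma(b)\,\Id$ for a unique $\sigma(b)\in(B^q)^G$. As $B$ is reduced, $(B^q)^G=R^q$. The map $\sigma$ is $R^q$-linear and sends $h$ to $1$.
\end{proof}

\subsection{The case of matrices}

The module $\St_e$ is the restriction to $G$ of the simple polynomial representation of $\GL_p$ with highest weight $(q-1)(p-1,p-2,\dots,0)$. This representation extends to a polynomial map
\[ \Sigma_e:\Mat_p\to\End(\St_e), \]
which is a Steinberg covariant, homogeneous of degree $(q-1)p(p-1)/2$. Put
\[ \Psi_e(x)=\bigl(c_1(x)\cdots c_p(x)\bigr)^{q-1}\,\Sigma_e(x). \]
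The following lemma is an equivariant form of the splitting of Mehta--van der Kallen \cite{MvdK}. We check it with initial terms, in the manner of Knutson \cite{Knu}.

\begin{lemma}\label{lem:matrix}
We have $\Phi_e(\Psi_e)=\Id$.
\end{lemma}

\begin{proof}
The entries of $\Psi_e$ are homogeneous of degree $(q-1)p^2$. So $\Phi_e(\Psi_e)$ is a constant matrix commuting with $G$, hence a scalar.

Let $\Delta_i(x)$ be the upper left $i\times i$ minor of $x=(x_{mn})_{1\le m,n\le p}$. By Gauss decomposition, the diagonal entry of $\Sigma_e(x)$ at the highest weight vector is $(\Delta_1\cdots\Delta_{p-1})^{q-1}$. The scalar is therefore the coefficient of $\prod x_{mn}^{q-1}$ in
\[ (c_1\cdots c_p\,\Delta_1\cdots\Delta_{p-1})^{q-1}. \]

Give $x_{mn}$ the weight $L(m+n)-mn$, with $L\gg0$. By the rearrangement inequality, the unique term of highest weight in a principal minor is its antidiagonal term. For $\Delta_i$ this is $\pm\prod_{m+n=i+1}x_{mn}$. Up to sign, $c_i$ is the sum of the principal $i\times i$ minors. Its unique term of highest weight comes from the lower right minor and equals $\pm\prod_{m+n=2p+1-i}x_{mn}$. The product of all these terms is $\pm\prod_{m,n}x_{mn}$. Hence the coefficient in question is $(\pm1)^{q-1}=1$.
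\end{proof}

\begin{prop}\label{prop:along}
Let $h\in k[\Mat_p^2]^G$ be nonzero and homogeneous. Then there exist $e\ge1$ and a Steinberg covariant $\Theta_h$ of level $e$ on $\Mat_p^2$ such that $\Phi_e(h\,\Theta_h)=\Id$.
\end{prop}

\begin{proof}
Choose $r\ge 1$ with $p^r>\deg h$. Let $W$ be the space of forms of degree $2p^2(p^r-1)-\deg h$ on $\Mat_p^2$. The map $v\mapsto\Phi_r(hv)$ is a $G$-equivariant linear form on $W$. It is nonzero, since every monomial of $h$ divides the $(p^r-1)$-th power of the product of the variables. Let $W'$ be its kernel.

Choose $e>r$ such that $(q-1)\rho+\mu$ is dominant for every weight $\mu$ of $W'$. By (a), the tensor identity and Kempf's vanishing theorem (\cite[I.3.6, II.4.5]{Jan}), the module $\St_e\otimes W'$ is filtered by induced modules. There are no extensions of a Weyl module by an induced module (\cite[II.4.13]{Jan}), so
\[ H^1\bigl(G,W'\otimes\End(\St_e)\bigr)=\Ext^1_G(\St_e,\St_e\otimes W')=0. \]
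Thus there exists $\Xi\in(W\otimes\End(\St_e))^G$ with $\Phi_r(h\,\Xi)=\Id$.

For $(y,z)\in\Mat_p^2$, put $\Psi=\Psi_{e-r}(y)\Psi_{e-r}(z)$. By Lemma \ref{lem:matrix}, $\Phi_{e-r}(\Psi)=\Id$. Raising the entries of $\Psi$ to the $p^r$-th power gives an equivariant map $\Psi^{[r]}$ to $\End(\St_{e-r}^{[r]})$. Using (c), define
\[ \Theta_h=\Xi\cdot(\Id_{\St_r}\otimes\Psi^{[r]}). \]
Then $\Phi_e(h\,\Theta_h)=\Id$ by \eqref{eq:iterate}.
\end{proof}

\section{A family of quotient varieties}

\subsection{Generating pairs of matrices}

For $(y,z)\in\Mat_p^2$, let $b_\alpha$ run through the $p^2$ covariants $y^mz^n$ with $0\le m,n<p$. Let $\delta(y,z)$ be the determinant of these $p^2$ vectors in $\Mat_p$, and put
\[ h(y,z)=\delta(y,z)\,\tr(y^{p-1}). \]
Both $\delta$ and $h$ are homogeneous invariants.

\begin{lemma}\label{lem:pairs}\mbox{}
\begin{enumerate}[label=(\arabic*)]
\item For the matrices $C,D$ of the introduction, $h(D,C)$ is invertible on $\{st\ne0\}\subset Z'$. In particular, $h\ne0$.
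\item The open set $\{\delta\ne0\}\subset\Mat_p^2$ is a $\PGL_p$-torsor over an affine scheme.
\item There exist covariants $b_\alpha^*$ on $\Mat_p^2$ such that, for every matrix $P$,
\[ \sum_\alpha b_\alpha Pb_\alpha^*=\sum_\alpha b_\alpha^*Pb_\alpha=\delta\,\tr(P)\,\Id. \]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the diagonal entries of $D$ are distinct when $s\ne0$, so the $D^m$ span the diagonal matrices. If also $t\ne0$, the $D^mC^n$ form a basis of $\Mat_p$. Moreover,
\[ \tr(D^{p-1})=\sum_{j\in\dF_p}(u+j\varepsilon)^{p-1}=-\varepsilon^{p-1}. \]

Item (2) is classical (cf.\ \cite{Art}). Consider triples $(\mathcal A,y,z)$, where $\mathcal A$ is an Azumaya algebra with basis $y^mz^n$, $0\le m,n<p$. Taking structure constants shows that such triples are classified by an affine scheme. Over this scheme, $\{\delta\ne0\}$ is the torsor of isomorphisms $\mathcal A\cong\Mat_p$.

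For (3), define $b_\beta^*$ by requiring that $\tr(b_\alpha b_\beta^*)$ be $\delta$ for $\alpha=\beta$ and $0$ otherwise. The $b_\beta^*$ are polynomial by Cramer's rule, and equivariant by uniqueness. The tensor $\delta^{-1}\sum b_\alpha\otimes b_\alpha^*$ is built from a pair of dual bases for the trace form. So it equals $\sum E_{mn}\otimes E_{nm}$, where the $E_{mn}$ are the matrix units. Finally, $\sum E_{mn}PE_{nm}=\tr(P)\,\Id$.
\end{proof}

\subsection{The varieties and their singularities}

\begin{construction}\label{cons:V}
Let $\Lambda$ consist of the symbol $0$ and the pairs $(m,i)$ with $1\le m\le3$ and $2\le i\le p-1$. Define invariants of $(x_1,x_2,x_3)\in\fsl_p^3$ by
\[ f_{(m,i)}=c_i(x_m),\qquad f_0=c_p(x_1)+c_p(x_2)+c_p(x_3). \]
Fix $\ell\ge2$, and put $H=\fsl_p^3\times(\Mat_p^2)^\ell$, with coordinates $x_m$ and $(y_j,z_j)$ for $1\le j\le\ell$. Write $\delta_j=\delta(y_j,z_j)$ and $h_j=h(y_j,z_j)$.

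Introduce scalar variables $w_{\lambda,j}$ for $\lambda\in\Lambda$ and $1\le j\le\ell$, on which $G$ acts trivially. Let $V\subset H\times\dA^{|\Lambda|\ell}$ be the closed subscheme defined by
\begin{equation}\label{eq:V}
f_\lambda=\sum_{j=1}^\ell h_jw_{\lambda,j}\qquad(\lambda\in\Lambda).
\end{equation}
Put $R=k[V]^G$ and $X_\ell=\Spec R$. Let $H^\circ$, $V^\circ$ and $X_\ell^\circ$ be the open subsets on which some $h_j$ is nonzero.
\end{construction}

Since $G$ is reductive, $R$ is finitely generated and $\pi:V\to X_\ell$ is surjective (cf.\ \cite[Appendix 1]{MFK}).

\begin{prop}\label{prop:geometry}\mbox{}
\begin{enumerate}[label=(\arabic*)]
\item The rings $k[V]$ and $R$ are factorial domains.
\item The map $V^\circ\to X_\ell^\circ$ is a $\PGL_p$-torsor, and both varieties are smooth.
\item The complement of $X_\ell^\circ$ in $X_\ell$ has codimension at least $\ell$.
\end{enumerate}
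\end{prop}

\begin{proof}
Where $h_j\ne0$, the equations \eqref{eq:V} can be solved for the $w_{\lambda,j}$. So $V^\circ\to H^\circ$ is a Zariski locally trivial bundle of affine spaces. In particular, $V^\circ$ is smooth and irreducible, of dimension $d=\dim H+|\Lambda|(\ell-1)$.

The complement $V\setminus V^\circ$ is defined in $H\times\dA^{|\Lambda|\ell}$ by the vanishing of all $f_\lambda$ and all $h_j$. The $f_\lambda$ form a regular sequence on $\fsl_p^3$, and the $h_j$ are nonzero polynomials in separate sets of variables. Hence $\dim(V\setminus V^\circ)=d-\ell$. Every component of $V$ has dimension at least $d$. It follows that $V$ is an irreducible complete intersection which is smooth in codimension one. So $V$ is a normal variety.

For (1), the pull-back from the class group of $H^\circ$ to that of $V^\circ$ is surjective, and every unit on $V^\circ$ comes from $H^\circ$. Now $H$ is an affine space, and both $H\setminus H^\circ$ and $V\setminus V^\circ$ have codimension $\ell\ge2$. Thus $k[V]$ is factorial and $k[V]^\times=k^\times$. As $G$ is connected and has no nontrivial characters, the prime factors of an invariant are invariant. Hence $R$ is factorial.

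For (2), the projection $(y_j,z_j)$ is an equivariant affine morphism from $\{h_j\ne0\}\subset V$ to $\{\delta\ne0\}$. By Lemma \ref{lem:pairs} (2) and faithfully flat descent, $\{h_j\ne0\}$ is a $\PGL_p$-torsor over an affine scheme, which must be $\Spec R[1/h_j]$. Smoothness descends from $V^\circ$ to $X_\ell^\circ$.

For (3), we have $\dim X_\ell=d-(p^2-1)$, and every fibre of $\pi$ has dimension at least $p^2-1$. Therefore $\dim(X_\ell\setminus X_\ell^\circ)\le d-\ell-(p^2-1)=\dim X_\ell-\ell$.
\end{proof}

From now on, fix $e$ and $\Theta_h$ as in Proposition \ref{prop:along} for our invariant $h$. Note that $q=p^e$ does not depend on $\ell$.

\begin{theo}\label{theo:splitting}
There exists an $R^q$-linear map $\sigma:R\to R^q$ with $\sigma(h_1\cdots h_\ell)=1$. In particular, $X_\ell$ is strongly $F$-regular.
\end{theo}

\begin{proof}
View $V$ inside the representation $U=\Mat_p^3\times(\Mat_p^2)^\ell\times\dA^{|\Lambda|\ell}$. It is cut out by invariants whose product is
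\[ F=\prod_{m=1}^3c_1(x_m)\cdot\prod_{\lambda\in\Lambda}\Bigl(f_\lambda-\sum_jh_jw_{\lambda,j}\Bigr). \]
Consider the Steinberg covariant
\[ \Theta=\Bigl(c_p(x_2)c_p(x_3)\prod_{\lambda,j}w_{\lambda,j}\Bigr)^{q-1}\,\Sigma_e(x_1)\Sigma_e(x_2)\Sigma_e(x_3)\,\Theta_h(y_1,z_1)\cdots\Theta_h(y_\ell,z_\ell). \]
We compute $\Phi_e(F^{q-1}h_1\cdots h_\ell\,\Theta)$.

The polynomial $F^{q-1}$ has degree at most $q-1$ in each $w_{\lambda,j}$. After multiplication by $w_{\lambda,j}^{q-1}$, only its terms free of $w_{\lambda,j}$ have an exponent congruent to $q-1$ modulo $q$. So we may set all $w_{\lambda,j}$ equal to zero in $F$, that is, replace $F$ by
\[ f_0\cdot\prod_{m=1}^3c_1(x_m)\cdots c_{p-1}(x_m). \]
Next, expand $f_0^{q-1}$. Any term other than $c_p(x_1)^{q-1}$ leads to a matrix whose entries have degree less than $(q-1)p^2$ in $x_1$. Such a matrix is killed by $\Phi_e$. What remains is
\[ \Phi_e\Bigl(\prod_{\lambda,j}w_{\lambda,j}^{q-1}\cdot\Psi_e(x_1)\Psi_e(x_2)\Psi_e(x_3)\cdot\prod_{j=1}^\ell h_j\Theta_h(y_j,z_j)\Bigr). \]
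The factors involve disjoint sets of variables. By Lemma \ref{lem:matrix} and Proposition \ref{prop:along}, the result is $\Id$.

Proposition \ref{prop:descent} now provides $\sigma$. The last assertion follows from Lemma \ref{lem:criterion} (1) and Proposition \ref{prop:geometry}.
\end{proof}

\section{The two-form}

\subsection{A two-form with moment map $x^p$}

\begin{lemma}\label{lem:theta}
Formula \eqref{eq:theta} defines a $\GL_p$-invariant two-form $\theta$ on $\fsl_p$ with the following properties:
\begin{enumerate}[label=(\arabic*)]
\item For every $\xi\in\Mat_p$, we have $\iota_\xi\theta=\dif\tr(\xi x^p)$.
\item Consider the matrices $x$ given by $xe_j=\gamma_je_{j+1}$ for $j\in\dF_p$, with all $\gamma_j$ invertible, and put $\nu=\prod_j\gamma_j$. On this family,
\[ \theta(x)=\dif\nu\wedge\sum_{j\in\dF_p}j\dlog\gamma_j. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Exchanging $U$ and $U'$ in \eqref{eq:theta} amounts to replacing the coefficient $r$ by $p-r$. So $\theta_x$ is antisymmetric, hence alternating for odd $p$. For $p=2$, we have $\theta_x(U,U)=\tr(U^2)=\tr(U)^2=0$. Invariance is clear.

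For (1), put $T_r=\tr(x^r\xi x^{p-1-r}U')$. Then
\[ \theta_x([\xi,x],U')=\sum_{r=1}^{p-1}r(T_{r-1}-T_r)=T_0+\dots+T_{p-2}-(p-1)T_{p-1}=\sum_{r=0}^{p-1}T_r. \]
The last sum is the derivative of $\tr(\xi x^p)$ in the direction $U'$.

For (2), write two tangent vectors to the family as $Ue_j=\alpha_j\gamma_je_{j+1}$ and $U'e_j=\alpha_j'\gamma_je_{j+1}$. Then $\tr(x^{r-1}Ux^{p-1-r}U')=\nu\sum_j\alpha_{j-r}\alpha_j'$. Therefore
\[ \theta_x(U,U')=\nu\sum_{i,j}(j-i)\alpha_i\alpha_j'=\nu\Bigl(\sum_i\alpha_i\Bigr)\Bigl(\sum_jj\alpha_j'\Bigr)-\nu\Bigl(\sum_j\alpha_j'\Bigr)\Bigl(\sum_ii\alpha_i\Bigr), \]
which is the stated formula.
\end{proof}

\subsection{Descent to the quotient}

For covariants $P,Q$ on $V$, put
\[ \{P,Q\}=\tr(P)\,Q-\tr(Q)\,P. \]
For $\lambda\in\Lambda$, consider the covariant $W_\lambda=\sum_jw_{\lambda,j}\,\delta_j\,y_j^{p-1}$. The equations \eqref{eq:V} say that $\tr(W_\lambda)=f_\lambda$ on $V$.

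\begin{lemma}\label{lem:CH}
There exist covariants $Q_\lambda$ on $V$ such that
\[ x_1^p+x_2^p+x_3^p=\sum_{\lambda\in\Lambda}\{W_\lambda,Q_\lambda\}. \]
\end{lemma}

\begin{proof}
In this proof, the indices $i,i'$ run from $2$ to $p-1$; the sums are empty when $p=2$. For $x\in\fsl_p$, put $B_i=-x^{p-i}$. The Cayley--Hamilton theorem gives
\begin{equation}\label{eq:CH}
x^p+c_p\,\Id=\sum_ic_iB_i.
\end{equation}
We have $\tr(x^p)=\tr(x)^p=0$ and $\tr(\Id)=0$, so $\sum_ic_i\tr(B_i)=0$. By Newton's identities, this is a relation in the polynomial ring $k[c_2,\dots,c_{p-1}]$. Every relation among the variables of a polynomial ring is a combination of Koszul relations. So there is an alternating matrix $(\kappa_{ii'})$ over this ring with $\tr(B_i)=\sum_{i'}\kappa_{ii'}c_{i'}$.

Now take $x=x_m$ and write $W_i=W_{(m,i)}$, so that $c_i=\tr(W_i)$ on $V$. The right-hand side of \eqref{eq:CH} becomes
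\[ \sum_i\{W_i,B_i\}+\sum_i\tr(B_i)W_i=\sum_i\{W_i,B_i\}+\sum_{i<i'}\{W_{i'},\kappa_{ii'}W_i\}. \]
Add these identities for $m=1,2,3$. It remains to note that
\[ \sum_mc_p(x_m)\,\Id=\tr(W_0)\,\Id=\{W_0,\Id\}.\qedhere \]
\end{proof}

\begin{lemma}\label{lem:eta}
There exists a $\GL_p$-invariant one-form $\eta\in\sum_{\lambda,j}w_{\lambda,j}\,\Omega^1_{k[V]}$ such that
\[ \iota_\xi\eta=\tr\bigl(\xi(x_1^p+x_2^p+x_3^p)\bigr)\qquad\text{for all }\xi\in\Mat_p. \]
\end{lemma}

\begin{proof}
Let $b_\alpha,b_\alpha^*$ be the covariants of Lemma \ref{lem:pairs}, evaluated at $(y_j,z_j)$. For covariants $P,Q$, define the invariant one-form
\[ \eta_j(P,Q)=\sum_\alpha\tr(Pb_\alpha Q\,\dif b_\alpha^*). \]
By Lemma \ref{lem:pairs} (3),
\[ \iota_\xi\eta_j(P,Q)=\sum_\alpha\tr\bigl(\xi(b_\alpha^*Pb_\alpha Q-Pb_\alpha Qb_\alpha^*)\bigr)=\delta_j\tr\bigl(\xi\{P,Q\}\bigr). \]
By Lemma \ref{lem:CH}, the form $\eta=\sum_{\lambda,j}w_{\lambda,j}\,\eta_j(y_j^{p-1},Q_\lambda)$ has the required property.
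\end{proof}

\begin{propdefi}\label{prop:omega}
There exists a unique $\omega\in H^0(X_\ell^\circ,\Omega^2)$ such that, on $V^\circ$,
\[ \pi^*\omega=\theta(x_1)+\theta(x_2)+\theta(x_3)+\dif\eta. \]
It extends to a regular two-form on the smooth locus of $X_\ell$.
\end{propdefi}

\begin{proof}
The right-hand side is invariant. As $\eta$ is $\GL_p$-invariant, Cartan's formula gives $\iota_\xi\dif\eta=-\dif\iota_\xi\eta$. By Lemmas \ref{lem:theta} (1) and \ref{lem:eta}, the right-hand side is therefore killed by $\iota_\xi$ for all $\xi\in\Mat_p$.

The space $\Mat_p$ surjects onto the Lie algebra of $\PGL_p$. So these vector fields span the relative tangent bundle of the torsor $V^\circ\to X_\ell^\circ$. The form is thus an invariant section of $\pi^*\Omega^2_{X_\ell^\circ}$, and it descends uniquely. The last assertion holds because $X_\ell\setminus X_\ell^\circ$ has codimension at least two.
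\end{proof}

\subsection{Local calculation}

We return to the varieties $Z'$, $Z$ and the matrices \eqref{eq:triple} of the introduction.

\begin{prop}\label{prop:local}
The matrices \eqref{eq:triple}, together with $(y_j,z_j)=(D,C)$ and $w_{\lambda,j}=0$, define a morphism $g':Z'\to V$. It fits into a commutative diagram \eqref{eq:diagram} with $X=X_\ell$. The morphism $g$ sends $\{st\ne0\}$ into $X_\ell^\circ$, and
\[ g^*\omega=\frac{\dif a\wedge\dif t}{s^{p^2}}. \]
\end{prop}

\begin{proof}
Put $N(v)=\prod_{j\in\dF_p}(v+j\varepsilon)=v^p-\varepsilon^{p-1}v$. Each $x_m$ has the shape considered in Lemma \ref{lem:theta} (2). Its characteristic polynomial is $T^p-\nu_m$, where
\[ \nu_1=tN(u+1)=t(a+1-\varepsilon^{p-1}),\qquad\nu_2=-tN(u)=-ta,\qquad\nu_3=t(\varepsilon^{p-1}-1). \]
These add up to zero. So the $x_m$ are traceless and all $f_\lambda$ vanish, and $g'$ maps to $V$.

On $\{t\ne0\}$, we have $\tau(C)=C$ and $\tau(D)=D+\varepsilon\,\Id=C^{-1}DC$. Thus $\tau$ acts on all our matrices by conjugation by $C^{-1}$. It follows that $\pi\circ g'$ is $\tau$-invariant, so it factors through a morphism $g:Z\to X_\ell$. By Lemma \ref{lem:pairs} (1), $g$ sends $\{st\ne0\}$ into $X_\ell^\circ$.

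We compute in the function field of $Z'$, which is separable over that of $Z$. As all $w_{\lambda,j}$ pull back to zero, we have $g'^*\eta=0$ and hence $g'^*\dif\eta=0$. Note that
\[ \dif\varepsilon=0,\qquad\dif a=-\varepsilon^{p-1}\dif u. \]
The logarithmic derivative of $N$ gives $\sum_j(v+j\varepsilon)^{-1}=-\varepsilon^{p-1}/N(v)$. Therefore
\[ \sum_{j\in\dF_p}\frac{j}{v+j\varepsilon}=\frac1\varepsilon\sum_{j\in\dF_p}\Bigl(1-\frac{v}{v+j\varepsilon}\Bigr)=\frac{\varepsilon^{p-2}\,v}{N(v)}. \]
Now apply Lemma \ref{lem:theta} (2). The factor $t$ occurs only in $\gamma_0$, so it does not contribute to $\sum_jj\dlog\gamma_j$. We obtain
\begin{align*}
\theta(x_1)&=\dif\nu_1\wedge\frac{\varepsilon^{p-2}(u+1)}{N(u+1)}\,\dif u=\varepsilon^{p-2}(u+1)\,\dif t\wedge\dif u,\\
\theta(x_2)&=\dif\nu_2\wedge\frac{\varepsilon^{p-2}u}{N(u)}\,\dif u=-\varepsilon^{p-2}u\,\dif t\wedge\dif u.
\end{align*}
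Also $\theta(x_3)=0$, since $s^{p(p-1)}-1$ is a $p$-th power. The sum is
\[ \varepsilon^{p-2}\,\dif t\wedge\dif u=\varepsilon^{-1}\,\dif a\wedge\dif t.\qedhere \]
\end{proof}

\section{Failure of logarithmic extension}

We can now prove Theorem \ref{intro:main}.

\begin{theo}\label{theo:main}
Let $i\ge2$, $n\ge1$ and $\ell\ge(q-1)(n+1)$. Then $X=X_\ell\times\dA^{i-2}$ satisfies the following:
\begin{enumerate}[label=(\arabic*)]
\item $X$ is strongly $F$-regular and Gorenstein, and $k[X]$ is factorial.
\item The singular locus of $X$ has codimension at least $n$.
\item $X$ is terminal, and every prime divisor over $X$ with centre in the singular locus has discrepancy at least $n$.
\item The form $\omega'=\omega\wedge\dif v_1\wedge\dots\wedge\dif v_{i-2}$ is not logarithmic, where the $v_r$ are the coordinates on $\dA^{i-2}$. In particular, $X$ does not satisfy logarithmic extension for $i$-forms.
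\end{enumerate}
\end{theo}

\begin{proof}
Put $X^\circ=X_\ell^\circ\times\dA^{i-2}$. By Proposition \ref{prop:geometry}, the ring $k[X]$ is factorial, $X^\circ$ is smooth, and $X\setminus X^\circ$ has codimension at least $\ell\ge n$. This proves (2).

The map $\sigma$ of Theorem \ref{theo:splitting} extends to a $k[X]^q$-linear map $k[X]\to k[X]^q$ by
\[ \sum_\alpha r_\alpha v^\alpha\mapsto\sum_\alpha\sigma(r_{q\alpha})v^{q\alpha}. \]
By Lemma \ref{lem:criterion} (1), $X$ is strongly $F$-regular, hence Cohen--Macaulay. Since $k[X]$ is factorial, $K_X\sim0$, and so $X$ is Gorenstein. This proves (1).

For (3), let $E$ be a prime divisor over $X$ with centre in $X\setminus X^\circ$. Then $\ord_E(h_j)\ge1$ for all $j$, and Lemma \ref{lem:criterion} (2) gives
\[ a(E,X)\ge\frac{\ell}{q-1}-1\ge n. \]
The centre of any other exceptional divisor meets the smooth variety $X^\circ$, so its discrepancy is positive.

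For (4), consider $g\times\mathrm{id}:Z\times\dA^{i-2}\to X$, and let $O$ be the local ring of the divisor $s=0$. By Proposition \ref{prop:local}, the generic point of $\Spec O$ maps into $X_\sm$, and $\omega'$ pulls back to
\[ s^{-p^2}\,\dif a\wedge\dif t\wedge\dif v_1\wedge\dots\wedge\dif v_{i-2}. \]
The forms $\dif a$, $\dif t$, $\dlog s$ and $\dif v_r$ are a basis of $\Omega^1_O(\log)$. So this pull-back does not lie in $\Omega^i_O(\log)$. By Proposition \ref{prop:pullback}, $\omega'$ is not logarithmic.
\end{proof}

\begin{cor}\label{cor:classification}
For an integer $i\ge0$, the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $i\le1$.
\item Every strongly $F$-regular variety over $k$ satisfies logarithmic extension for $i$-forms.
\item There exists $n$ such that logarithmic extension for $i$-forms holds on every factorial, terminal, strongly $F$-regular variety over $k$ whose singular locus has codimension at least $n$.
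\end{enumerate}
\end{cor}

\begin{proof}
The implication (1)$\Rightarrow$(2) follows from normality for $i=0$, and it is the theorem of Kawakami--Sato \cite[Theorem A]{KS} for $i=1$. The implication (2)$\Rightarrow$(3) is clear, and (3)$\Rightarrow$(1) follows from Theorem \ref{theo:main}.
\end{proof}

\end{document}
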